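# Closed orbits in nilpotent ideals: parabolic subgroups and all characteristics

Claude

*Autonomous unpublished manuscript*

## 1. Results

Let $G$ be a simple adjoint group over an algebraically closed field $k$ of characteristic $p\ge0$. The semisimple case reduces to this one by taking products and central isogenies. Fix $T\subset B$, roots $\Delta\supset\Delta^+\supset\Pi$, Chevalley root vectors $E_\alpha$, and dual coordinates $\xi_\alpha$.

An *ideal* is a space $\mathfrak m=\bigoplus_{\alpha\in\Psi}\mathfrak g_\alpha$, where $\Psi$ is an upper set of the poset $\Delta^+$. Let $\Gamma$ be the set of minimal roots of $\Psi$, and put
$$X_\Gamma=\sum_{\gamma\in\Gamma}E_\gamma,\qquad \mathfrak m^\bullet=\{Y\in\mathfrak m:\xi_\gamma(Y)\ne0\text{ for all }\gamma\in\Gamma\}.$$
Over $\mathbb C$, the set $\mathfrak m^\bullet$ consists of the generators of $\mathfrak m$. Consider the statement

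> **(Y)** For every ideal $\mathfrak m$, the orbit $B\cdot X_\Gamma$ is the unique closed $B$-orbit in $\mathfrak m^\bullet$.

**Previous results.** Yu [Yu] proved (Y) for $k=\mathbb C$, using a computer in the exceptional types. I know of no later improvement. In positive characteristic, the case of the whole nilradical is the theorem on regular nilpotent elements [Sp, Ken]. Orbit closures in abelian ideals are described in [GMMP], outside very bad characteristic.

**New results.** We extend (Y) to all parabolic subgroups and all leading terms when $p\neq2$. We also determine exactly the pairs $(G,p)$ for which (Y) holds.

Let $P=P_J$ be a standard parabolic subgroup with Levi factor $K\supset T$. Call $\mathfrak m$ a *$P$-ideal* if $\Psi$ is $W_J$-stable. Over $\mathbb C$, these are all the ideals of $\operatorname{Lie}P$ in its nilradical. The *head* $\mathfrak m_1$ is the sum of the root spaces $\mathfrak g_\alpha$ with $\alpha\in\Gamma+\mathbb NJ$. Let $\pi:\mathfrak m\to\mathfrak m_1$ be the projection along the other root spaces.

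**Theorem A.** *Suppose $p\ne2$, or that $G$ has type $A_r$, $G_2$ or $E_6$. Let $\mathfrak m$ be any $P$-ideal.*

1. *For every $Y\in\mathfrak m$ we have $\pi(Y)\in\overline{P\cdot Y}$.*
2. *For every $X\in\mathfrak m_1$, the unique closed $P$-orbit in $\pi^{-1}(K\cdot X)$ is $P\cdot X$. It equals $G\cdot X\cap\pi^{-1}(K\cdot X)$.*
3. *For every locally closed $K$-stable set $\Omega\subset\mathfrak m_1$, the map $K\cdot X\mapsto P\cdot X$ is a bijection from the closed $K$-orbits in $\Omega$ to the closed $P$-orbits in $\pi^{-1}(\Omega)$.*

Yu's theorem is the case $k=\mathbb C$, $P=B$, $X=X_\Gamma$ of the first assertion in part 2. Theorem A includes the bad primes $3$ and $5$. It cannot be extended to all groups when $p=2$:

**Theorem B.** *Let $p=2$. Then (Y) holds if and only if $G$ has type*
$$A_r,\quad B_r\ (r\le5),\quad C_r\ (r\le3),\quad D_r\ (r\le9),\quad G_2,\quad E_6,\quad E_7.$$
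*In every other type, some $\mathfrak m^\bullet$ contains infinitely many closed $B$-orbits.*

The idea of contracting a graded transversal slice comes from work on Moy–Prasad cosets [BM], [D, §5]. That work uses $\mathfrak{sl}_2$-triples, and together with Lemma 1 it would suffice in characteristic zero. Here we give a slice lemma that needs neither triples nor separability, and we analyse the orbits for which the usual contraction fails. We use the classification of nilpotent orbits, but no new machine computation.

## 2. Ideals and gradings

A rational cocharacter $H$ of $G$ gives a grading $\mathfrak g=\bigoplus_{t\in\mathbb Q}\mathfrak g_t(H)$. Let $P(H)$ be the parabolic subgroup with Lie algebra $\mathfrak g_{\ge0}(H)$, and let $U(H)$ be its unipotent radical.

**Lemma 1.** *For every $P$-ideal $\mathfrak m$ there is $H\in X_*(T)_{\mathbb Q}$ with $P=P(H)$, $\mathfrak m=\mathfrak g_{\ge1}(H)$ and $\mathfrak m_1=\mathfrak g_1(H)$.*

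*Proof.* Let $\mathcal A$ be the minimal alcove of $\Psi$, due to Shi and Cellini–Papi [CeP]. It is dominant, and a positive root exceeds $1$ on $\mathcal A$ exactly when it lies in $\Psi$. Its walls include $\{\gamma=1\}$ for $\gamma\in\Gamma$ [So, §6] and $\{\alpha=0\}$ for $\alpha\in J$ [Pa, §§2–3].

Thus the functions $\gamma-1$ and $\alpha$ belong to the affine base defined by $\mathcal A$. They do not exhaust it, because the region where they are all positive is unbounded. Choose a rational point $H\in\overline{\mathcal A}$ at which exactly these members of the base vanish.

Every affine root vanishing at $H$ is an integral combination of these functions, with coefficients of one sign. Comparing constant terms, we find for a root $\beta$ that
$$\beta(H)=0\iff\beta\in\mathbb ZJ,\qquad \beta(H)=1\iff\beta\in\Gamma+\mathbb NJ.$$
Since $H\in\overline{\mathcal A}$, the lemma follows. ∎

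For $J=\emptyset$, this is also a geometric proof of [Yu, Theorem 4.1], as requested there.

For $X\in\mathfrak g_1(H)$, consider the leading term property
$$\mathrm{LT}(X,H):\qquad X\in\overline{P(H)\cdot Y}\quad\text{for all }Y\in X+\mathfrak g_{>1}(H).$$
It is trivial for $X=0$.

## 3. A slice lemma in arbitrary characteristic

**Lemma 2.** *Let $0\ne X\in\mathfrak g_1(H)$. Put $O=G\cdot X$, $U=U(H)$, $A=X+\mathfrak g_{>1}$ and $\mathcal T=T_XO\cap\mathfrak g_{>1}$.*

(a) *We have $O\cap A=U\cdot X$. This set is closed, with tangent space $\mathcal T$ at $X$.*

(b) *If $C\subset\mathfrak g_{>1}$ is a graded subspace with $C+\mathcal T=\mathfrak g_{>1}$, then $A=U\cdot(X+C)$.*

(c) *Let $\varepsilon>0$, and suppose no degree of $\mathfrak g$ lies in $(0,\varepsilon)$. If a linear form $\ell$ on $\mathfrak g_{1+\varepsilon}$ kills $[X,\mathfrak g_\varepsilon]$, then $Y\mapsto\ell(Y_{1+\varepsilon})$ is $U$-invariant on $A$. In particular, an element $Y\in A$ with $Y_{1+\varepsilon}\notin[X,\mathfrak g]$ is not in $O$.*

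The space $T_XO$ contains $[X,\mathfrak g]$, but may be larger.

*Proof.* Take an integer $N>0$ such that $\lambda=NH$ is integral. The action $\rho(t)=t^{-N}\operatorname{Ad}\lambda(t)$ fixes $X$ and preserves $O$. The set of points of $\mathfrak g$ that it attracts to $X$ is $A$.

(a) Let $Z$ be the reduced stabiliser of $X$. The map $G/Z\to O$ is finite and bijective, and it intertwines conjugation by $\lambda$ with $\rho$. By properness, the preimage of $O\cap A$ is the attracting set of the base point.

By [BB], the attracting set of a fixed point in a smooth $\mathbb G_m$-variety is smooth and irreducible, and its tangent space there is the positive weight part. In $G/Z$ this tangent space is the image of $\operatorname{Lie}U$. Hence $U\cdot X$ is dense in $O\cap A$. Orbits of unipotent groups in affine varieties are closed, so the two sets are equal. Applying [BB] to $O$ gives the tangent space.

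(b) Shrink $C$ so that $C\cap\mathcal T=0$. Then $X$ is isolated in $(X+C)\cap U\cdot X$. Since $\rho$ contracts this set to $X$, it equals $\{X\}$.

The coordinate ring of the reduced stabiliser $U_X$ is positively graded by $\lambda$. Lift a homogeneous system of parameters of this ring to homogeneous functions on $U$, and let $U'$ be their zero set. Then $U'\cap U_X=\{1\}$ and $\dim U'\ge\dim U\cdot X$.

The action map $U'\times(X+C)\to A$ is an equivariant map of positively graded affine cones. Its fibre over the vertex $X$ is one point, so it is finite by graded Nakayama. The source has dimension at least $\dim A$, so the map is surjective.

(c) For a root $\alpha$ of $U$ and $Y\in A$, we have
$$x_\alpha(s)Y\equiv Y+s[E_\alpha,X]\pmod{\mathfrak g_{>1+\varepsilon}}.$$
This proves invariance. The last assertion follows from (a). ∎

Call $X\neq0$ *tame* if there is a rational cocharacter $\tau$ with $X\in\mathfrak g_1(\tau)$ and $\mathfrak g_{>1}(\tau)\subset T_X(G\cdot X)$.

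**Lemma 3.** *If $X$ is tame, then $\mathrm{LT}(X,H)$ holds whenever $X\in\mathfrak g_1(H)$.*

*Proof.* The orbit $G\cdot X$ is a cone, so the stabiliser of the line $kX$ preserves $T_X(G\cdot X)$. After conjugating $\tau$ in this stabiliser, we may assume that $\tau$ and $H$ lie in one of its tori $D$.

In Lemma 2(b), take a $D$-stable complement $C$ to $\mathcal T$. Its weights have $H$-degree $>1$ and $\tau$-degree $\le1$. A positive multiple of $H-\tau$ is therefore a cocharacter of $P(H)$ that contracts $X+C$ to $X$. ∎

## 4. Known facts about nilpotent orbits

Fix a Weyl-invariant norm. A rational cocharacter $\tau$ is *optimal* for a nilpotent $Y\ne0$ if it has least norm subject to $Y\in\mathfrak g_{\ge1}(\tau)$. Elements with conjugate optimal cocharacters form a *Hesselink stratum*. We count $\{0\}$ as a stratum.

**(F1)** [Kem] The group $P(\tau)$ depends only on $kY$, and each of its maximal tori contains an optimal cocharacter. Hence it contains the stabiliser of $kY$. If $\tau$ is optimal for both $Y$ and $gY$, then $g\in P(\tau)$.

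**(F2)** [H1, ClP] The elements for which $\tau$ is optimal form a set $\Omega_\tau+\mathfrak g_{>1}(\tau)$, with $\Omega_\tau$ open in $\mathfrak g_1(\tau)$.

**(F3)** [ClP; see also Pr] The number of strata equals the number of nilpotent orbits over $\mathbb C$.

**(F4)** [H2, HS, LS] The number of nilpotent orbits exceeds the number over $\mathbb C$ by the following amount.

| Excess | Cases |
|---|---|
| 0 | $p$ zero or good; $(G_2,2)$, $(F_4,3)$, $(E_6,2)$, $(E_6,3)$, $(E_7,3)$, $(E_8,5)$ |
| 1 | $(G_2,3)$, $(E_8,3)$ |
| 2 | $(C_3,2)$, $(E_7,2)$ |

**(F5)** [Sp, Ken] In every characteristic, the sum of the simple root vectors has a dense Borel orbit in the nilradical.

By (F2), *a nonzero stratum that is a single orbit consists of tame elements*. Indeed, for $X\in\Omega_\tau$ the orbit contains $X+\mathfrak g_{>1}(\tau)$.

## 5. Regular elements of Levi subalgebras

Let $L\supset T$ be a Levi subgroup with nonempty base $\Gamma$. Put $X=X_\Gamma$ and $S=Z(L)^\circ$, and let $h$ be the sum of the positive coroots of $L$.

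The torus $S\cdot h(\mathbb G_m)$ has centraliser $T$, so it is a maximal torus of the stabiliser of $kX$. This has two consequences.

* Every $H$ with $X\in\mathfrak g_1(H)$ is conjugate under the centraliser of $X$ to some $h/2+\mu$ with $\mu\in X_*(S)_{\mathbb Q}$.
* The cocharacter $h/2$ is optimal for $X$. By (F1), $T$ contains an optimal cocharacter. Since $h$ is a positive combination of the $\gamma^\vee$, the shortest $\tau$ with $\gamma(\tau)\ge1$ on $\Gamma$ is $h/2$.

Let $\mathfrak g(\chi,j)$ be the space of $S$-weight $\chi$ and $h$-weight $j$. A *defect* is a weight $(\chi,j)$ of $\mathfrak g/[X,\mathfrak g]$ with $\chi\ne0$. Its degree for $H=h/2+\mu$ is $j/2+\chi(\mu)$.

By (F5), $T_X(G\cdot X)$ contains every $\mathfrak g(0,j)$ with $j>0$. Hence:

**(D1)** If all defects have $j\le2$, then $X$ is tame.

**(D2)** In Lemma 2(b), we may take $C$ to be spanned by weight vectors lifting the defects of degree $>1$.

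We now compute defects. A *string* is a Jordan block of $X$ with an $h$-homogeneous basis. Let $V_n$ be the string with weights $1-n,3-n,\dots,n-1$.

**Tensor products.** Take strings of lengths $n,n'$ and lowest weights $a,a'$. The cokernel of $X$ on their tensor product is $k[x,y]/(x^n,y^{n'},x+y)$. Its weights are
$$a+a'+2i,\qquad 0\le i<\min(n,n').\tag{1}$$
For $V_n\otimes V_{n'}$ they are all $\le0$.

**Exterior powers.** By Pieri's rule, $\Lambda^dV_n$ is the cohomology ring of a Grassmannian,
$$k[\sigma_1,\dots,\sigma_d]/(\eta_{n-d+1},\dots,\eta_n),$$
with $X$ acting as $\sigma_1$. Here $\sigma_i$ and $\eta_i$ are the elementary and complete symmetric functions. Degree $q$ has weight $2q-d(n-d)$.

For $d=2$ the cokernel is $k[\sigma_2]/(\sigma_2^{\lfloor n/2\rfloor})$, whose weights are $\le0$. For $d=3$ we have, modulo $\sigma_1$,
$$\eta_5=-2\sigma_2\sigma_3,\quad \eta_6=\sigma_3^2-\sigma_2^3,\quad \eta_7=3\sigma_2^2\sigma_3,\quad \eta_8=\sigma_2^4-3\sigma_2\sigma_3^2.$$

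* For $n=8$, $p=3$, the cokernel is $k[\sigma_2,\sigma_3]/(\sigma_3^2-\sigma_2^3,\sigma_2^4)$. It has a basis in degrees $0,2,3,4,5,6,7,9$. So weight $3$ occurs once, and the other weights are $\le-1$.
* For $n=7$, $p=2$, the cokernel is $k[\sigma_2,\sigma_3]/(\sigma_3^2-\sigma_2^3,\sigma_2^2\sigma_3)$. It has a basis in degrees $0,2,3,4,5,6,8$. So weight $4$ occurs once, and the other weights are $\le0$.

**Orthogonal groups, $p=2$.** Write the natural module as $\bigoplus_i(M_i\oplus M_i^*)\oplus W$, with $L=\prod GL(M_i)\times SO(W)$. The nonzero $S$-weight spaces have the forms $V_n\otimes V_{n'}$, $\Lambda^2V_n$ and $V_n\otimes W$. Only the last can give defects with $j>0$.

Use a standard basis of $W$ in which $w_i$ has weight $2i$. For $\dim W=2m+1$ the strings are
$$w_{-m}\to\dots\to w_{-1}\to w_0,\qquad w_1\to\dots\to w_m.$$
For $\dim W=2m\ge4$, with $(w_0,w_0')=1$, they are
$$w_{1-m}\to\dots\to w_{-1}\to w_0+w_0',\qquad w_0\to w_1\to\dots\to w_{m-1}.$$
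By (1), the first string contributes only defects with $j\le0$. The second contributes defects of multiplicity one, the largest being
$$j=2\min(n,m)+1-n\ \ (\text{type }B),\qquad j=2\min(n,m)-1-n\ \ (\text{type }D).\tag{2}$$

**Type $C_3$, $p=2$.** For $L=GL_3$, the image of $\operatorname{ad}X$ in either six-dimensional $S$-weight space is the span of its short root vectors. The long root vectors give defects with $j=4,0,-4$. For any other $L$, each nonzero $S$-weight space either is some $V_n\otimes V_{n'}$ or has all weights $\le2$. So (D1) applies.

## 6. The critical cases and Theorem A

Suppose $\dim S=1$. Let $\omega$ be either generator of $X_*(S)$, and write $S$-weights as integers $c$. Call the following cases *critical*.

| | $p$ | $G$ | $L$ | $j_0$ |
|---|---|---|---|---|
| (i) | 3 | $G_2$ | short $A_1$ | 3 |
| (ii) | 3 | $E_8$ | $A_7$ | 3 |
| (iii) | 2 | $C_3$ | $A_2$ | 4 |
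| (iv) | 2 | $E_7$ | $A_6$ | 4 |
| (v) | 2 | $B_{m+2}$, $m=2,3$ | $GL_2\times SO_{2m+1}$ | 3 |
| (vi) | 2 | $D_{m+4}$, $m=4,5$ | $GL_4\times SO_{2m}$ | 3 |

Put $\mu_0=j_0/2-1$ and $H_0=h/2+\mu_0\omega$. In each case:

> **(†)** The pairs $(\pm1,j_0)$ are defects of multiplicity one. Every other defect $(c,j)$ satisfies $j/2+|c|\mu_0\le1$.

In (i), the spaces with $|c|=1$ have weights $-3,-1,1,3$, and $X$ acts with successive coefficients $\pm1,\pm2,\pm3$. The spaces with $|c|=2$ have weight $0$.

In (ii), the spaces with $|c|=1,2,3$ are $\Lambda^3V_8$, $\Lambda^2V_8$ and $V_8$. In (iv), those with $|c|=1,2$ are $\Lambda^3V_7$ and $V_7$. These modules are minuscule, so the descriptions hold in every characteristic. Thus (†) follows from §5 in cases (ii)–(vi).

Choose $E_\pm\in\mathfrak g(\pm1,j_0)$ outside $[X,\mathfrak g]$. Put $X_1=X+E_-$, so that $X_1\in\mathfrak g_1(H_0)$.

**Lemma 4.** *In cases (i)–(iv), the stratum of $X$ consists of the two orbits $G\cdot X$ and $G\cdot X_1$, and $X_1+kE_+\subset G\cdot X_1$. All other strata are single orbits, with one exception in each of (iii) and (iv). The exception is the stratum of a regular nilpotent element of a Levi subalgebra of type short $A_1$, respectively $A_3+A_2$.*

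*Proof.* All $H_0$-degrees are integers. For small $\varepsilon>0$, the grading by $H_0-\varepsilon\omega$ therefore has no degree in $(0,\varepsilon)$. The component of $X_1+bE_+$ in degree $1+\varepsilon$ is $E_-$. By Lemma 2(c), this element is not conjugate to $X$. By (F2), it lies in the stratum of $X$. Now (F3) and (F4) settle (i) and (ii).

For (iii) and (iv), it remains to show that the other named stratum contains at least two orbits. It differs from the stratum of $X$, since the two cocharacters $h$ are the Dynkin characteristics of different complex orbits.

Let $X'$, $h'$, $S'$ be the corresponding data. There is a defect $(\chi,2)$. In $C_3$, take $X'=E_{e_1-e_2}$ and the root $2e_1$. In $E_7$, apply (2) with $n=m=3$ inside a Levi subgroup of type $D_6$.

In both cases, every $S'$-weight proportional to $\chi$ is an integer multiple of $\chi$. So we can choose $\mu\in X_*(S')_{\mathbb Q}$ with
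$$0<\varepsilon:=\chi(\mu)\le|\chi'(\mu)|<1/4$$
for all nonzero $S'$-weights $\chi'$ of $\mathfrak g$. Let $E$ lift the defect. Lemma 2(c), applied to $h'/2+\mu$, shows that $X'+sE\notin G\cdot X'$ for $s\ne0$. For general $s$ this element lies in the stratum of $X'$, by (F2). ∎

**Proposition 5.** *In every critical case, $\mathrm{LT}(X,H)$ holds whenever $X\in\mathfrak g_1(H)$.*

*Proof.* We may assume $H=h/2+\mu\omega$, and choose the sign of $\omega$ so that $\mu\ge0$.

If $\mu\ge\mu_0$, then (†) shows that every defect of degree $>1$ has $c>0$. So $\omega$ contracts the slice of (D2) to $X$.

Let $0\le\mu<\mu_0$. By (†) and (D2), it suffices to treat $Y=X+aE_-+bE_+$. If $a=0$, use $\omega$. Otherwise, conjugate by $S$ to make $a=1$. Since $-\omega$ contracts $X_1$ to $X$, it suffices to show $Y\in P(H)\cdot X_1$.

In cases (i)–(iv), Lemma 4 and Lemma 2(a) give $Y=uX_1$ with $u\in U(H_0)$. The cocharacter $h/2$ is optimal for both elements, so $u\in P(h)$ by (F1). Since $H$ is a convex combination of $h/2$ and $H_0$, we have $U(H_0)\cap P(h)\subset P(H)$.

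In cases (v) and (vi), write $L=GL(M)\times SO(W)$, and let $v_1\to\dots\to v_n$ be the string of $M$. Put $z=v_1\wedge v_2$ if $n=2$, and $z=v_1\wedge v_4+v_2\wedge v_3$ if $n=4$. Then $z\in\mathfrak g(2,0)$ commutes with $X$ and is nondegenerate.

Hence $\operatorname{ad}z:M^*\otimes W\to M\otimes W$ is an isomorphism commuting with $\operatorname{ad}X$. We may therefore take $E_+=[z,E_-]$ from the outset. The element $1+bz\in P(H)$ sends $X_1$ to $X_1+bE_+$. ∎

**Proof of Theorem A.** We first prove $\mathrm{LT}$ for all pairs. If the excess in (F4) is zero, every nonzero nilpotent element is tame, and Lemma 3 applies. The remaining cases are (i) and (ii). By Lemmas 3 and 4 and Proposition 5, it suffices to show that $X_1$ is tame.

Grade $\mathfrak g$ by $H_0$. By (†), and by (1) applied to the type $A$ group $L$,
$$[X,\mathfrak g_{>0}]+kE_+=\mathfrak g_{>1}.$$
Surjectivity is an open condition, so this remains true with $X+sE_-$ in place of $X$, for some $s\ne0$. Conjugating by $S$, it holds for $X_1$. Lemma 4 gives $E_+\in T_{X_1}(G\cdot X_1)$. So $X_1$ is tame.

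Part 1 now follows from Lemma 1. The map $\pi$ is $P$-equivariant, with $P$ acting on $\mathfrak m_1$ through $K$. By part 1, every orbit in $\pi^{-1}(K\cdot X)$ has $X$ in its closure. A closed orbit exists, so it is $P\cdot X$. Together with Lemma 2(a), this proves part 2.

For part 3, a closed orbit in $\pi^{-1}(\Omega)$ has the form $P\cdot X$ with $X\in\Omega$, by part 1. Then $K\cdot X=P\cdot X\cap\Omega$ is closed in $\Omega$. The converse follows from part 2. ∎

## 7. Theorem B: the positive cases

Let $p=2$, and let $\mathfrak m\ne0$ be an ideal. By Sommers' theorem [So], $\Gamma$ is Weyl-conjugate to a subset of $\Pi$. So it is a base of a Levi subgroup $L$.

Take $H=h/2+\mu$ from Lemma 1 with $P=B$, and put $X=X_\Gamma$. Then $\mathfrak m^\bullet=T\cdot(X+\mathfrak g_{>1})$. It therefore suffices to prove $\mathrm{LT}(X,H)$.

Types $A_r$, $G_2$ and $E_6$ are covered by Theorem A. In type $C_3$, either (D1) applies or $L$ is critical.

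**Types $B_r$ ($r\le5$, including $C_2$) and $D_r$ ($r\le9$).** By (2), a defect with $j\ge3$ requires $n=2$, $m\in\{2,3\}$ in type $B$. It requires $n=4$, $m\in\{4,5\}$ in type $D$. Apart from the critical cases and those covered by (D1), this leaves
$$GL_2\times GL_1\times SO_5\subset SO_{11},\qquad GL_4\times GL_1\times SO_8\subset SO_{18}.$$
Let $\chi_1,\chi_2$ be the $S$-weights of $M_1,M_2$. The only defects with $j\ge3$ are $(\pm\chi_1,3)$.

If $|\chi_1(\mu)|\ge1/2$, every defect of degree $>1$ has $\chi(\mu)>0$. So $\mu$ contracts the slice of (D2) to $X$.

Otherwise, interchange $M_2$ and $M_2^*$ if necessary so that $\chi_2(\mu)\ge0$. Defects $(-\chi_2,j)$ have $j\le2$, and defects $(-\chi_2\pm\chi_1,j)$ have $j\le0$. None of these has degree $>1$. Hence every point of the slice has a limit under the factor $GL_1$. This limit lies in $X+\mathfrak g_{>1}$ and in the Lie algebra of $SO(M_1\oplus M_1^*\oplus W)$. Proposition 5 for this group finishes the argument.

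**Type $E_7$.** The Weyl orbit of $h$ determines the conjugacy class of $L$, by the Bala–Carter theory over $\mathbb C$. By Lemma 4 and Proposition 5, only $L$ of type $A_3+A_2$ remains.

Each nonzero $S$-weight space lies in a Levi subalgebra of semisimple rank $6$ containing $\operatorname{Lie}L$. This subalgebra is not of type $E_6$, which has no Levi subsystem $A_3+A_2$. So its simple factors have type $A$, or type $D_r$ with $r\le6$. By §5, all defects have $j\le2$, and (D1) applies. ∎

## 8. Theorem B: the counterexamples

Let $p=2$. It suffices to find a nonconstant $B$-invariant regular function on some $\mathfrak m^\bullet$. Such a function has infinitely many nonempty fibres, and each contains a closed orbit.

An example in a standard Levi subgroup gives one in $G$: keep $\Gamma$, and pull the function back along the projection to the Levi subalgebra. So we need only treat $C_4$, $B_6$, $D_{10}$, $F_4$ and $E_8$.

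### Type $C_4$

Take $\Gamma=\{e_1-e_2,\ e_2-e_4,\ e_3+e_4\}$. Then $\Psi$ omits only $e_2-e_3$, $e_3-e_4$ and $2e_4$.

Let $v_{\pm i}$ be the standard symplectic basis. For $Y\in\mathfrak m$, the function $q_Y(v)=(Yv,v)$ is additive, because $(Yv,w)$ is symmetric. It vanishes on $V'=\langle v_1,\dots,v_4,v_{-4}\rangle$. Moreover, $Y$ maps $V'+\langle v_{-3},v_{-2}\rangle$ into $V'$. Therefore
$$q_Y(v_{-3})=\xi_{2e_3},\qquad q_Y(Yv_{-1})=\xi_{2e_2}\xi_{e_1-e_2}^2+\xi_{2e_3}\xi_{e_1-e_3}^2$$
are invariant under the unipotent radical of $B$. The torus scales them by the characters $2e_3$ and $2e_1$. Since $\sum_{\gamma\in\Gamma}\gamma=e_1+e_3$, their product divided by $\prod_{\gamma\in\Gamma}\xi_\gamma^2$ is the required invariant.

### A common construction

In the other four cases, we choose $L$ with $\dim S=1$ and a cocharacter $H=h/2+\mu\omega$. In each case, no root outside $L$ has degree $0$ or $1$, and some root has degree $1/10$.

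Take $B=P(H)$ and $\mathfrak m=\mathfrak g_{\ge1}(H)$. The base $\Gamma$ of $L$ consists of minimal roots of $\mathfrak m$. There are no others. Otherwise, by Sommers' theorem, the minimal roots would form a base of $\Delta$ consisting of positive roots. Then $\mathfrak m$ would be the whole nilradical, contrary to the existence of a root of degree $1/10$.

Put $U=U(H)$ and $A=X+\mathfrak g_{>1}$. Writing $T=T'\times S$, the action gives $T'\times A\cong\mathfrak m^\bullet$. So it suffices to find a nonconstant $SU$-invariant function on $A$.

### Types $B_6$ and $D_{10}$

Take $L=GL(M)\times SO(W)$, with $(n,\dim W)=(3,7)$ or $(5,10)$, where $n=\dim M$. Let $\omega$ have weight $1$ on $M$, and take $\mu=9/10$.

Let $\bar V$ be the natural module, taken modulo its radical $kw_0$ in type $B_6$. The strings in §5 show that $X^n=0$ on $\bar V$. The degrees of $\bar V$ are
$$B_6:\ \pm\{3,\,2,\,1.9,\,1,\,0.9,\,0.1\},\qquad D_{10}:\ \pm\{4,\,3,\,2.9,\,2,\,1.9,\,1.1,\,1,\,0.9,\,0.1,\,0\}.$$
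Thus $\operatorname{End}\bar V$ has no degree in $(n,n+0.1)$ or in $(n+1,n+1.9)$.

For $Y\in A$, it follows that $Y^n$ has degrees $\ge n+0.1$ and $Y^{n+1}$ has degrees $\ge n+1.9$. Their components in degrees $n+0.1$ and $n+1.9$ are therefore $U$-invariant.

Let $w$ be the lowest vector of $W$, and let $v,v'$ be the highest vectors of $M,M^*$. Define
$$a(Y)=\text{coefficient of }v'\text{ in }Y^nw,\qquad f(Y)=\text{coefficient of }v\text{ in }Y^{n+1}w.$$
These are entries of the two invariant components. The element $\omega(s)$ scales them by $s^{-1}$ and $s$. So $af$ is $SU$-invariant, and it vanishes at $X$.

It remains to show that $a$ and $f$ are nonzero. Put $y=w_1$ in type $B_6$ and $y=w_0$ in type $D_{10}$. Then $(y,X^iw)=\delta_{i,n-1}$. For $u\in M\oplus M^*$, let $E\in\mathfrak g$ be the map $x\mapsto(y,x)u+(u,x)y$. For $r\ge n$, the coefficient of $s$ in $(X+sE)^rw$ is $X^{r-n}u$.

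Taking $u=v'$ gives $E$ of degree $1.1$ and shows $a\ne0$. Taking the basis vector $u\in M$ with $Xu=v$ gives $E$ of degree $1.9$ and shows $f\ne0$. Hence $af$ is nonconstant.

### Types $F_4$ and $E_8$

Take $L$ of type $C_3$ or $D_7$, obtained by deleting $\alpha_1$ from a base numbered as in Bourbaki. Normalise $\omega$ by $\alpha_1(\omega)=-1$, and take $\mu=12/5$. We have $j\equiv c\pmod2$ and $|c|\le2$. So the degree of $\mathfrak g(c,j)$ is congruent to $-c/10$ modulo $\mathbb Z$.

*An invariant of weight $-1$.* In characteristic $2$, the map $\operatorname{ad}X:\mathfrak g(-1,5)\to\mathfrak g(-1,7)$ is not surjective.

In $F_4$, these are the root spaces of $1232$ and $1242$, and the structure constant is $\pm2$.

In $E_8$, the space with $c=-1$ is a half-spin module. It has a basis indexed by strict partitions with parts at most $6$. A partition of size $q$ has weight $21-2q$, and $X$ removes a box in all possible ways. The two spaces have dimension four, and the map is
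$$[62]\mapsto[61]+[52],\quad [53]\mapsto[52]+[43],\quad [521]\mapsto[52]+[421],\quad [431]\mapsto[43]+[421].$$
The last three images sum to zero.

In both cases, Lemma 2(c) with $\varepsilon=1/10$ gives a nonzero $U$-invariant $a$ on $A$. It satisfies $a(X)=0$ and $a(\omega(s)Y)=s^{-1}a(Y)$.

*An invariant of weight $2$.* Consider the same data over $\mathbb C$. The weights of $\mathfrak g/[X,\mathfrak g]$ are the lowest weights of the $\mathfrak{sl}_2$-summands. So they have $j\le0$, and those of degree $>1$ have $c>0$. The relevant decompositions are:

| | $c=1$ | $c=2$ |
|---|---|---|
| $F_4$ | $V_{10}\oplus V_4$ | $V_1$ |
| $E_8$ | $V_{22}\oplus V_{16}\oplus V_{12}\oplus V_{10}\oplus V_4$ | $V_{13}\oplus V_1$ |

The only such weight of degree $>1$ is $(2,0)$, with multiplicity one.

By Lemma 2(a), $U\cdot X$ is a smooth closed irreducible hypersurface in $A_{\mathbb C}$. It is $S$-stable and defined over $\mathbb Q$. Its equation $f$ is $U$-invariant, since $U$ has no nontrivial characters. It is also an $S$-eigenfunction, and its differential at $X$ shows that $f(\omega(s)Y)=s^2f(Y)$.

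Scale $f$ to a primitive integral polynomial in the Chevalley coordinates. These transformation rules are polynomial identities over $\mathbb Z$. They therefore hold for the reduction $\bar f\neq0$ modulo $2$.

The function $a^2\bar f$ is nonzero, is $SU$-invariant, and vanishes at $X$. This completes the proof of Theorem B. ∎

## References

* [BB] A. Białynicki-Birula, *Some theorems on actions of algebraic groups*, Ann. of Math. 98 (1973).
* [BM] D. Barbasch, A. Moy, *Local character expansions*, Ann. Sci. École Norm. Sup. 30 (1997).
* [CeP] P. Cellini, P. Papi, *ad-Nilpotent ideals of a Borel subalgebra*, J. Algebra 225 (2000).
* [ClP] M. Clarke, A. Premet, *The Hesselink stratification of nullcones and base change*, Invent. Math. 191 (2013).
* [D] S. DeBacker, *Parametrizing nilpotent orbits via Bruhat–Tits theory*, Ann. of Math. 156 (2002).
* [GMMP] J. Gandini, A. Maffei, P. Möseneder Frajria, P. Papi, *The Bruhat order on abelian ideals of Borel subalgebras*, arXiv:1806.08622.
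* [H1] W. Hesselink, *Uniform instability in reductive groups*, J. Reine Angew. Math. 303/304 (1978).
* [H2] W. Hesselink, *Nilpotency in classical groups over a field of characteristic 2*, Math. Z. 166 (1979).
* [HS] D. Holt, N. Spaltenstein, *Nilpotent orbits of exceptional Lie algebras over algebraically closed fields of bad characteristic*, J. Austral. Math. Soc. A 38 (1985).
* [Kem] G. Kempf, *Instability in invariant theory*, Ann. of Math. 108 (1978).
* [Ken] S. Keny, *Existence of regular nilpotent elements in the Lie algebra of a simple algebraic group in bad characteristics*, J. Algebra 108 (1987).
* [LS] M. Liebeck, G. Seitz, *Unipotent and Nilpotent Classes in Simple Algebraic Groups and Lie Algebras*, AMS, 2012, especially Tables 22.1.1–22.1.5.
* [Pa] D. Panyushev, *Normalizers of ad-nilpotent ideals*, arXiv:math/0402140.
* [Pr] A. Premet, *Hesselink strata in small characteristic and Lusztig–Xue pieces*, Pacific J. Math. 336 (2025).
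* [So] E. Sommers, *B-stable ideals in the nilradical of a Borel subalgebra*, Canad. Math. Bull. 48 (2005).
* [Sp] T. Springer, *Some arithmetical results on semi-simple Lie algebras*, Publ. Math. IHÉS 30 (1966).
* [Yu] R. W. T. Yu, *On adjoint orbits in nilpotent ideals of a Borel subalgebra*, arXiv:2508.21647.
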